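\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,mathtools,amsthm}
\usepackage[a4paper,textwidth=158mm,textheight=235mm,top=27mm]{geometry}
\usepackage{microtype}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{criterion}{Criterion}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{\textbf{Complete monotonicity of Laplace transform ratios:\\
A short proof by divided differences}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of a theorem of Mao and Tian on the complete
monotonicity (CM) of a ratio $F/G$ of Laplace transforms, where the underlying
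functions $f$ and $g$ have a monotone quotient and $g$ is log-convex. The proof
rests on one observation: up to sign, a divided difference of such a ratio is
another ratio of the same kind, with the same denominator. Iteration then
expresses every derivative of $F/G$, up to the expected sign, as the integral of a
nonnegative function. Both parts of the theorem follow at once, under the original
hypotheses. The argument uses Fubini's theorem and the product rule, and involves
no discretization, approximation, or representation theorem. The continuous form
of Kaluza's lemma, on which the original proof was built, becomes a corollary.
\end{abstract}

\noindent{\small\textbf{Keywords.} Complete monotonicity; Laplace transforms;
log-convexity; divided differences; Mills ratio.\par}
\smallskip
\noindent{\small\textbf{2020 Mathematics Subject Classification.} Primary 44A10,
26A48; Secondary 60E07.\par}

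\section{Introduction}

A smooth function $h$ on $(0,\infty)$ is completely monotone (CM) when
$h,-h',h'',-h''',\dots$ are all nonnegative. We call a Borel function
$f\colon(0,\infty)\to\mathbb R$ \emph{admissible} if its Laplace transform
\begin{equation*}
F(x)=\int_0^\infty f(t)e^{-xt}\,dt
\end{equation*}
converges absolutely for every $x>0$. The transform is then smooth on
$(0,\infty)$, and we always denote it by the corresponding capital letter. The two
notions are linked by a classical result, which we shall need only for the
probabilistic consequences.

\begin{theorem}[Bernstein's theorem \cite{Widder}]\label{thm:bernstein}
The CM functions are exactly the functions
$x\mapsto\int_{[0,\infty)}e^{-xt}\,\sigma(dt)$, where $\sigma$ is a positive
measure for which the integral is finite for all $x>0$.
\end{theorem}

Sign rules for quotients have a long history. In 1928, Kaluza \cite{Kaluza} showed
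that the reciprocal of a power series with positive log-convex coefficients has
nonpositive coefficients after the constant term. In 1954, Jurkat \cite{Jurkat}
extended this to quotients: if $(b_n)$ is positive and log-convex and $(a_n/b_n)$
is increasing, then $\sum a_nz^n/\sum b_nz^n$ has nonnegative coefficients after
the constant term; see also \cite[Section~4]{BVV}. In 2009, Ruscheweyh, Salinas,
and Sugawa \cite{RSS} used Pick functions to obtain a quotient rule for the kernel
$1/(1-st)$, which Pinelis \cite{Pinelis} has recently extended by means of partial
fractions and approximation. For Laplace transforms, the familiar first-order rule
says that $F/G$ is nonincreasing whenever $g>0$ and $f/g$ is nondecreasing; see,
for instance, \cite{YangTian}. In 2026, Mao and Tian \cite{MaoTian} settled a
refined form of a conjecture of Yang by extending this rule to derivatives of all
orders.

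\begin{maintheorem}[Mao and Tian \cite{MaoTian}]
Let $f$ and $g$ be admissible, with $g$ positive and log-convex on $(0,\infty)$.
\begin{itemize}
\item[\textup{(i)}] The ratio $F/G$ is CM whenever $f/g$ is nonnegative and
nondecreasing.
\item[\textup{(ii)}] The derivative $(F/G)'$ is CM whenever $f/g$ is
nonincreasing.
\end{itemize}
\end{maintheorem}

The proof in \cite{MaoTian}, the only one we know of in the literature, has three
stages. First, Kaluza's recursion and a limit of Riemann sums show that $1/G$ is a
Bernstein function when $g(0^+)=1$. Second, the L\'evy--Khintchine representation
of $1/G$, the uniqueness theorem for Laplace transforms, and a further limit for
unbounded $g$ settle the case $f=g\mathbf 1_{(u,\infty)}$. Third, a general $f$ is
reached by Stieltjes integration and truncation, separately for (i) and (ii). One
could instead discretize both functions and appeal to Jurkat's theorem. That route
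still needs the discrete theorem, control of Riemann sums for functions that may
be unbounded, and the closure of the CM class under limits.

The purpose of this paper is to give a direct proof that needs none of these
steps. For fixed $x>0$ and nondecreasing $f/g$, we write down a function $f_1$
such that
\begin{equation*}
\frac{F(y)}{G(y)}=\frac{F(x)}{G(x)}+(x-y)\,\frac{F_1(y)}{G(y)},
\end{equation*}
and we observe that $f_1/g$ is a product of two nonnegative nondecreasing
functions. The step can therefore be repeated, and it produces the Taylor
coefficients of $F/G$ at $x$ one after another, each with the required sign.

The ingredients are classical. The integral operator defining $f_1$, which turns a
Laplace transform into its divided difference, is known in risk theory as the
Dickson--Hipp operator \cite{DicksonHipp,LiGarrido}; the same computation, applied
to $g$, occurs in the proof of \cite[Lemma~2.3]{MaoTian}. The monotonicity of the
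two factors reflects two standard facts of reliability theory: a log-convex
density has a decreasing failure rate \cite{BarlowProschan}, and the likelihood
ratio order implies the hazard rate order \cite{SS}. All three facts are proved
below. Our contribution is to notice that together they reproduce the hypothesis
of the Main Theorem.

As shown in \cite{MaoTian}, the Main Theorem yields density criteria for infinite
divisibility (ID), self-decomposability (SD), and additive decomposition (AD). We
record them so that the whole route from densities to decompositions can be read
in one place.

\begin{criterion}[Steutel \cite{Steutel} for (a); Mao and Tian \cite{MaoTian} for
(b) and (c)]\label{crit}
Let $X$ have a positive log-convex density $p$ on $(0,\infty)$.
\begin{itemize}
\item[\textup{(a)}] $X$ is ID.
\item[\textup{(b)}] If $v\mapsto\log p(e^v)$ is concave, then $X$ is SD: for each
$\alpha\in(0,1)$ we have $X\overset d=\alpha X+Y_\alpha$ with $Y_\alpha$
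independent of $X$.
\item[\textup{(c)}] If $Z$ has a density $q$ on $(0,\infty)$ and $q/p$ is
nondecreasing, then $Z$ has an AD $Z\overset d=X+Y$ with $Y\ge0$ independent of
$X$.
\end{itemize}
\end{criterion}

Section~2 contains the proof of the Main Theorem, followed by the derivation of
the criteria. Section~3 recovers the continuous Kaluza lemma and describes the
reach of the argument.

\section{Main theorem and criteria}

We need a single lemma, in which $f$ is allowed to change sign.

\begin{lemma}\label{lem:step}
Let $f$ and $g$ be admissible, with $g$ positive and log-convex and $f/g$
nondecreasing. Fix $x>0$, put $c=F(x)/G(x)$, and define
\begin{equation*}
f_1(t)=\int_t^\infty\bigl(f(s)-c\,g(s)\bigr)e^{-x(s-t)}\,ds,\qquad t>0.
\end{equation*}
Then $f_1/g$ is nonnegative and nondecreasing, $f_1$ is admissible, and
\begin{equation}\label{eq:step}
\frac{F(y)}{G(y)}=c+(x-y)\,\frac{F_1(y)}{G(y)},\qquad y>0.
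\end{equation}
\end{lemma}

\begin{proof}
\emph{Monotonicity.} Set
\begin{equation*}
m(t)=\int_0^\infty\frac{g(t+u)}{g(t)}\,e^{-xu}\,du\quad(t>0),
\qquad
A(t)=\frac{\int_t^\infty f(s)e^{-xs}\,ds}{\int_t^\infty g(s)e^{-xs}\,ds}
\quad(t\ge0).
\end{equation*}
Since $A(0)=c$ and $g(t)m(t)=\int_t^\infty g(s)e^{-x(s-t)}\,ds$, we have
\begin{equation}\label{eq:factor}
\frac{f_1(t)}{g(t)}=m(t)\,\bigl(A(t)-A(0)\bigr).
\end{equation}
By convexity of $\log g$, the quotient $g(t+u)/g(t)$ is nondecreasing in $t$ for
each $u>0$. Hence $m$ is positive and nondecreasing. Next, $A(t)$ is the mean of
the nondecreasing function $f/g$ over $(t,\infty)$ with weight $g(s)e^{-xs}$. For
$0\le t<r$, it is a convex combination of $A(r)$ and the mean over $(t,r)$, and
the latter is at most $f(r)/g(r)\le A(r)$. Hence $A(t)\le A(r)$. Both factors in
\eqref{eq:factor} are thus nonnegative and nondecreasing, and so is their product.

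\emph{The transform.} Put $h=f-cg$, so that $\int_0^\infty h(s)e^{-xs}\,ds=0$. For
positive $y\ne x$, Fubini's theorem gives
\begin{equation*}
F_1(y)=\int_0^\infty h(s)\int_0^s e^{-x(s-t)-yt}\,dt\,ds
=\int_0^\infty h(s)\,\frac{e^{-ys}-e^{-xs}}{x-y}\,ds
=\frac{F(y)-c\,G(y)}{x-y}.
\end{equation*}
The integrals remain finite when $h$ is replaced by $|h|$. This justifies the
interchange and shows that $F_1(y)$ converges absolutely for $y\ne x$, hence also
for $y=x$ by comparison with $y=x/2$. Rearranging gives \eqref{eq:step} for
$y\ne x$, and for $y=x$ it is the definition of $c$.
\end{proof}

\subsection{Proof of the main theorem}

Suppose that $f/g$ is nondecreasing, and fix $x>0$. Starting from $f_0=f$, apply
Lemma~\ref{lem:step} repeatedly with the same $g$ and $x$. This gives admissible
functions $f_1,f_2,\ldots\ge0$ whose ratios $H_k=F_k/G$ satisfy
\begin{equation*}
H_k(y)=H_k(x)+(x-y)H_{k+1}(y),\qquad y>0,\quad k\ge0.
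\end{equation*}
Differentiating $n\ge1$ times in $y$ and setting $y=x$, we obtain
$H_k^{(n)}(x)=-nH_{k+1}^{(n-1)}(x)$. Therefore
\begin{equation}\label{eq:derivatives}
(-1)^n\Bigl(\frac FG\Bigr)^{(n)}(x)=n!\,H_n(x)
=\frac{n!}{G(x)}\int_0^\infty f_n(t)e^{-xt}\,dt\ge0,\qquad n\ge1.
\end{equation}
If $f\ge0$, the inequality holds for $n=0$ as well. As $x$ was arbitrary, this
proves (i). If $f/g$ is nonincreasing, then \eqref{eq:derivatives} applied to $-f$
reads $(-1)^{n-1}(F/G)^{(n)}(x)\ge0$ for all $n\ge1$ and $x>0$, which is (ii).
\qed

\subsection{Proofs of the criteria}

The substitutions below are those of \cite{MaoTian}.

\begin{proof}[Proof of Criterion~\ref{crit}]
A law on $[0,\infty)$ with Laplace transform $P$ is ID exactly when $-P'/P$ is CM
\cite[Section~XIII.7]{Feller}. Thus (a) is Main Theorem~(i) for $g=p$ and
$f(t)=tp(t)$.

For (c), Main Theorem~(i) shows that $Q/P$ is CM. This ratio tends to $1$ as
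$x\downarrow0$, so by Theorem~\ref{thm:bernstein} it is the transform of a
probability law on $[0,\infty)$. If $Y$ has this law and is independent of $X$,
then $X+Y$ and $Z$ have the same transform and hence the same law.

For (b), the density $\alpha^{-1}p(t/\alpha)$ of $\alpha X$ is log-convex, and the
concavity assumption makes $p(t)/p(t/\alpha)$ nondecreasing. Now apply (c) to the
pair $(\alpha X,X)$.
\end{proof}

\section{A further consequence and boundaries of the method}

\subsection{The continuous Kaluza lemma}

A Bernstein function is a smooth nonnegative function on $(0,\infty)$ with a CM
derivative. The following fact is known from potential theory
\cite{Hirsch,SSV}, and its normalized form \cite[Lemma~2.1]{MaoTian} is the
starting point of Mao and Tian's proof. Here it comes last.

\begin{corollary}
If $g$ is admissible, positive, and log-convex, then $1/G$ is a Bernstein
function.
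\end{corollary}

\begin{proof}
For $\varepsilon>0$, let $f_\varepsilon$ be the probability density proportional
to $g\mathbf 1_{(0,\varepsilon)}$. Then $f_\varepsilon/g$ is nonincreasing, so
$(F_\varepsilon/G)'$ is CM by Main Theorem~(ii). Moreover,
$e^{-\varepsilon x}\le F_\varepsilon(x)\le1$ and
$|F_\varepsilon^{(k)}(x)|\le\varepsilon^k$ for $k\ge1$. By Leibniz's rule, every
derivative of $F_\varepsilon/G$ converges pointwise to the corresponding
derivative of $1/G$ as $\varepsilon\downarrow0$. Hence $(1/G)'$ is CM.
\end{proof}

\subsection{Scope and limitations}

Log-convexity entered the proof once, to make $m$ nondecreasing. This function is
the Mills ratio, or reciprocal failure rate, of the density $g(t)e^{-xt}/G(x)$.
The same proof therefore gives a pointwise statement under a weaker hypothesis: if
$f$ and $g>0$ are admissible and $f/g$ is nondecreasing, then
\eqref{eq:derivatives} holds at every $x$ for which this density has a
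nonincreasing failure rate.

Some condition on $g$ is necessary. For $g(t)=t$ and
$f=g\mathbf 1_{(1,\infty)}$, the Mills ratio $m(t)=1/x+1/(x^2t)$ is decreasing,
and $F(x)/G(x)=(1+x)e^{-x}$ has a negative second derivative on $(0,1)$.

Finally, the functions $f_n$ in \eqref{eq:derivatives} depend on $x$. The argument
thus verifies the definition of CM directly and does not exhibit the measure
representing $F/G$. For information about that measure, the formula for tail
ratios in the proof of \cite[Lemma~2.3]{MaoTian} remains useful.

\end{document}
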